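\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of Global Existence and Convergence for the Seiberg-Witten Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We give a short proof of the theorem of Hong and Schabrun that the Seiberg-Witten flow on a closed oriented Riemannian 4-manifold has a unique global smooth solution, which converges smoothly up to gauge to a critical point. Global existence follows from the maximum principle for the spinor and two applications of Duhamel's formula. The same estimate supplies the compactness needed for convergence.

\section{Introduction}

The Seiberg-Witten equations \cite{Witten} couple a spinor to a $U(1)$ connection on a 4-manifold, and their solutions yield invariants of its smooth structure. These solutions minimize an energy whose variational theory was developed by Jost, Peng and Wang \cite{JPW}. Hong and Schabrun \cite{HS} introduced the gradient flow of this energy and proved that it exists for all time and converges. Our purpose is to prove their two theorems by a much shorter argument.

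Let $M$ be a closed oriented Riemannian 4-manifold with scalar curvature $S$ and a fixed spin$^c$ structure. A configuration is a pair $(\varphi,A)$, where $\varphi$ is a section of the half spinor bundle $\mathcal S^+$ and $A$ is a unitary connection on the determinant line bundle. The induced connection $\nabla_A$ on $\mathcal S^+$ satisfies $\nabla_{A+a}=\nabla_A+\frac12a$. The Seiberg-Witten functional
\[
\SW(\varphi,A)=\int_M|\nabla_A\varphi|^2+|F_A^+|^2+\frac S4|\varphi|^2+\frac18|\varphi|^4
\]
is invariant under the gauge transformations $g:M\to U(1)$, which act by $g\cdot(\varphi,A)=(g^{-1}\varphi,A+2g^{-1}dg)$. The Seiberg-Witten flow is
\begin{align}
\partial_t\varphi&=-\nabla_A^*\nabla_A\varphi-\tfrac14(S+|\varphi|^2)\varphi,\label{flow1}\\
\partial_tA&=-d^*F_A-i\im\langle\nabla_A\varphi,\varphi\rangle,\label{flow2}
\end{align}
and its stationary solutions are the critical points of $\SW$.

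\begin{theorem}\label{T1}
Every smooth configuration $(\varphi_0,A_0)$ is the initial value of exactly one smooth solution of (\ref{flow1})--(\ref{flow2}) on $M\times[0,\infty)$.
\end{theorem}

The proof in \cite{HS} uses Bochner inequalities of all orders, an $\varepsilon$-regularity theorem, a local energy inequality and a blow-up argument. Schabrun \cite{Schabrun} added a monotonicity formula to reach higher dimensions. The most direct earlier approach known to us is that of Parise, Pigati and Stern \cite[Section 6]{PPS} to the closely related abelian Higgs flow. It avoids blow-up, and rests on Bochner identities and pointwise estimates for the curvature and the covariant derivative of the section.

Our proof of Theorem \ref{T1} needs no evolution equation for $F_A$ or $\nabla_A\varphi$, and it does not use the energy. In the usual parabolic gauge, the spinor $\psi$ and the connection form $b$ satisfy semilinear heat equations. Since $\psi$ is bounded, the source term for $b$ grows only linearly in $|b|+|\nabla\psi|$. The source term for $\psi$ is quadratic, but Duhamel's formula over a time step of order $(\sup|b|)^{-2}$ bounds $\sup|\nabla\psi|$ \emph{linearly} by $\sup|b|$. The estimates therefore close as they would for a linear system.

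The gauge itself is the Donaldson-DeTurck gauge \cite{DK}, used in \cite{HS} for local existence. Under the name of Lorentz gauge it is a standard tool for the Ginzburg-Landau equations of superconductivity in dimensions two and three, see \cite{Du,FKT}. Our time-weighted norms are of the kind used by Kato \cite{Kato}.

\medskip
To describe the limit of the flow we fix a gauge. By Hodge theory there is a connection $A_*$ with harmonic curvature. Write $A=A_*+2i\alpha$ with $\alpha$ a real 1-form, and let $\theta$ be the solution of $\Delta\theta=d^*\alpha$ with mean zero on each component of $M$. Here $\Delta=d^*d+dd^*$. The \emph{Coulomb representative} of $(\varphi,A)$ is
\[
\Pi(\varphi,A)=e^{-i\theta}\cdot(\varphi,A)=(e^{i\theta}\varphi,\,A-2i\,d\theta).
\]
Sobolev norms are defined using $A_*$.

\begin{theorem}\label{T2}
For each solution in Theorem \ref{T1} there are a smooth critical point $(\varphi_\infty,A_\infty)$ of $\SW$, an exponent $\gamma\in(\frac12,1)$ and constants $C_k$ such that
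\begin{equation}\label{rate}
\|\Pi(\varphi(t),A(t))-(\varphi_\infty,A_\infty)\|_{H^k}\le C_k\,t^{-(1-\gamma)/(2\gamma-1)}
\end{equation}
for all $k\ge0$ and $t>0$. The limit is unique up to gauge.

For each $\lambda$, on the set of smooth initial data for which $\SW(\varphi(t),A(t))\to\lambda$, the map $(\varphi_0,A_0)\mapsto(\varphi_\infty,A_\infty)$ is continuous from the $H^1$ topology to the $C^\infty$ topology. In particular it is continuous in $C^\infty$ and in every $H^k$ with $k\ge1$.
\end{theorem}

As in \cite{HS}, convergence comes from the method of Simon \cite{Simon}. This was adapted to gauge theory by R\aa de \cite{Rade} and Wilkin \cite{Wilkin}, and to superconductivity by Feireisl and Tak\'a\v c \cite{FT}; see also \cite{FM}. We derive the required gradient inequality from the finite-dimensional one by Simon's reduction. Compactness makes it uniform near a whole energy level, so we need not trap the flow near a given critical point. Interpolation then replaces the higher order estimates for the velocity.

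\medskip
Section 2 contains the maximum principle and the energy identity, and Section 3 sets up the parabolic gauge. Section 4 contains the main estimate and the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 5, and Section 6 treats the perturbed flow.

\section{Preliminary estimates}

Hermitian products are linear in the first argument, $\|\cdot\|_p$ is the $L^p$ norm, and $c$ denotes a positive constant that may change from line to line. Put $\nabla=\nabla_{A_*}$, so that $\nabla_A=\nabla+i\alpha$, and write configurations as $u=(\varphi,\alpha)$. The gauge action becomes $g\cdot u=(g^{-1}\varphi,\alpha-ig^{-1}dg)$, and the flow becomes
\begin{equation}\label{flow}
\partial_t\varphi=-\nabla_A^*\nabla_A\varphi-\tfrac14(S+|\varphi|^2)\varphi,\qquad
\partial_t\alpha=-d^*d\alpha-\tfrac12\im\langle\nabla_A\varphi,\varphi\rangle.
\end{equation}
All solutions below are smooth. Fix a constant $S_-\ge0$ with $S\ge-S_-$.

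\begin{lemma}\label{max}
A solution of (\ref{flow}) satisfies $|\varphi(t)|^2\le S_-+\min\{m,2/t\}$, where $m=1+\|\varphi(0)\|_\infty^2$.
\end{lemma}

\begin{proof}
We have
\[
(\partial_t+\Delta)|\varphi|^2=-2|\nabla_A\varphi|^2-\tfrac12(S+|\varphi|^2)|\varphi|^2\le\tfrac12(S_--|\varphi|^2)|\varphi|^2.
\]
The function $y(t)=S_-+2/(t+2/m)$ satisfies $y'\ge\frac12(S_--y)y$ and $y(0)\ge|\varphi(0)|^2$. By the maximum principle, $|\varphi|^2\le y$.
\end{proof}

The rest of this section is needed only for Theorem \ref{T2}. Since $F_{A_*}^+$ is harmonic and $\|(d\alpha)^+\|_2^2=\frac12\|d\alpha\|_2^2$,
\begin{equation}\label{energy}
\SW(u)=\|F_{A_*}^+\|_2^2+\int_M|\nabla_A\varphi|^2+2|d\alpha|^2+\frac S4|\varphi|^2+\frac18|\varphi|^4.
\end{equation}
The derivative of $\SW$ at $u$ in the direction $(\xi,\beta)$ is therefore
\begin{equation}\label{variation}
\int_M2\re\langle\nabla_A\varphi,\nabla_A\xi+i\beta\varphi\rangle+4\langle d\alpha,d\beta\rangle+\tfrac12(S+|\varphi|^2)\re\langle\varphi,\xi\rangle.
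\end{equation}
Integration by parts shows that (\ref{flow}) is the equation $\partial_tu=-\operatorname{grad}\SW(u)$ for the $L^2$ metric
\[
\|(\xi,\beta)\|^2=2\|\xi\|_2^2+4\|\beta\|_2^2.
\]

\begin{lemma}\label{en}
A solution of (\ref{flow}) satisfies $\frac d{dt}\SW(u)=-\|\partial_tu\|^2$. If $\SW(u(0))\le\Lambda$, then $\|d\alpha(t)\|_2\le c$ and $\|u(t)-u(s)\|\le c|t-s|^{1/2}$, where $c$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
The identity holds for any gradient flow. By (\ref{energy}), $\SW(u)\ge2\|d\alpha\|_2^2-\frac18\int_MS^2$. Hence $\|d\alpha\|_2$ and $\int\|\partial_tu\|^2dt$ are bounded in terms of $\Lambda$, and the last claim follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{Local Existence}

Consider the following semilinear parabolic system for a spinor $\psi$ and a real 1-form $b$:
\begin{equation}\label{para}
\begin{aligned}
(\partial_t+\nabla^*\nabla)\psi&=N_1:=2i\,b^j\nabla_j\psi-|b|^2\psi-\tfrac14(S+|\psi|^2)\psi,\\
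(\partial_t+\Delta)b&=N_2:=-\tfrac12\im\langle\nabla\psi,\psi\rangle-\tfrac12|\psi|^2b.
\end{aligned}
\end{equation}

\begin{lemma}\label{gauge}
On any interval $[0,T)$, the solutions $u$ of (\ref{flow}) correspond bijectively to the solutions $(\psi,b)$ of (\ref{para}) with the same initial value. Corresponding solutions satisfy $(\psi,b)=e^{i\chi}\cdot u$ for a real function $\chi(x,t)$. In particular $|\psi|=|\varphi|$.
\end{lemma}

\begin{proof}
Suppose that $(\psi,b)=(e^{-i\chi}\varphi,\alpha+d\chi)$, where
\begin{equation}\label{chi}
\partial_t\chi=-d^*b,\qquad\chi(0)=0.
\end{equation}
By gauge covariance, $u$ solves (\ref{flow}) exactly when $(\psi,b)$ solves (\ref{flow}) with $i(d^*b)\psi$ and $-dd^*b$ added to the respective right-hand sides. This system is (\ref{para}), because
\[
(\nabla+ib)^*(\nabla+ib)\psi=\nabla^*\nabla\psi-2i\,b^j\nabla_j\psi+i(d^*b)\psi+|b|^2\psi.
\]
If $(\psi,b)$ is given, (\ref{chi}) determines $\chi$ by integration. If $u$ is given, (\ref{chi}) is the linear heat equation $(\partial_t+\Delta)\chi=-d^*\alpha$, which also has a unique smooth solution on $[0,T)$. The two constructions are inverse to each other.
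\end{proof}

We use three textbook facts. Let $L$ be either of the fixed operators $\nabla^*\nabla$ and $\Delta$, or their direct sum. In (P2) and (P3), $v$ solves a system $(\partial_t+L)v=N(x,v,\nabla v)$ with $N$ smooth, such as (\ref{para}).

\begin{itemize}
\item[(P1)] \emph{Heat kernel bounds} (see \cite[Chapter 9]{Friedman}). For $0<t\le1$,
\begin{gather*}
\|e^{-tL}f\|_\infty\le c\|f\|_\infty,\qquad\|e^{-tL}f\|_\infty\le ct^{-1/2}\|f\|_4,\\
\|\nabla e^{-tL}f\|_\infty\le ct^{-1/2}\|f\|_\infty.
\end{gather*}
\item[(P2)] \emph{Local existence} (see \cite[Chapter 15, \S1]{Taylor}). Smooth initial data determine a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then $\|v(t)\|_{C^1}$ is unbounded as $t\to T$.
\item[(P3)] \emph{Interior regularity} (the $L^p$ and Schauder estimates, see \cite[Chapters IV, VII]{LSU}). If $|v|+|N(x,v,\nabla v)|\le R$ on $[t_1,t_2]$, then $\|v(t)\|_{C^k}\le c(N,k,R,\varepsilon)$ for $t_1+\varepsilon\le t\le t_2$ and every $k$.
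\end{itemize}
By (P2) and Lemma \ref{gauge}, the flow has a unique smooth solution on a maximal time interval.

\section{Global Existence}

The main estimate holds for a length of time that depends only on the size of the spinor.

\begin{lemma}\label{key}
For every $K>0$ there are $\tau\in(0,1]$ and $C>0$ with the following property. If $(\psi,b)$ solves (\ref{para}) on $[0,T]$ with $T\le\tau$ and $|\psi|\le K$, then
\[
\|\nabla\psi(t)\|_\infty+\|b(t)\|_\infty\le Ct^{-1/2}\bigl(1+\|b(0)\|_4\bigr)\qquad(0<t\le T).
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $K$ and the fixed geometry. Let $T\le1$ and define the finite numbers
\[
P=\sup_{0<t\le T}t^{1/2}\|\nabla\psi(t)\|_\infty,\qquad Q=1+\sup_{0<t\le T}t^{1/2}\|b(t)\|_\infty.
\]
From (\ref{para}),
\[
\|N_1(s)\|_\infty\le cs^{-1}Q(P+Q),\qquad\|N_2(s)\|_\infty\le cs^{-1/2}(P+Q).
\]
Let $0<\sigma\le\frac12$. Duhamel's formula for $\psi$ on $[t-\sigma^2t,t]$, together with (P1), gives
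\[
\|\nabla\psi(t)\|_\infty\le\frac{cK}{\sigma t^{1/2}}+\frac{cQ(P+Q)}t\int_{t-\sigma^2t}^t\frac{ds}{(t-s)^{1/2}}.
\]
The integral equals $2\sigma t^{1/2}$. Hence, for some $c_1\ge1$ independent of $\sigma$,
\[
P\le c_1\bigl(\sigma^{-1}+\sigma Q(P+Q)\bigr).
\]
The choice $\sigma=1/(2c_1Q)$ gives $P\le2c_1^2Q+\frac12(P+Q)$, that is,
\begin{equation}\label{linear}
P\le(4c_1^2+1)Q.
\end{equation}
Duhamel's formula for $b$ on $[0,t]$ gives
\[
\|b(t)\|_\infty\le ct^{-1/2}\|b(0)\|_4+ct^{1/2}(P+Q).
\]
With (\ref{linear}), this yields $Q\le1+c_2\|b(0)\|_4+c_2TQ$ for some $c_2\ge1$. For $T\le\tau:=1/(2c_2)$ the last term is absorbed. This bounds $Q$, and (\ref{linear}) then bounds $P$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $(\psi,b)$ be the maximal solution of (\ref{para}) with the given initial value, and suppose that its existence time $T$ is finite. By Lemmas \ref{max} and \ref{gauge}, $|\psi|\le K$ on $[0,T)$ for some $K$. Apply Lemma \ref{key} from the initial time $\max\{0,T-\tau\}$. It shows that $\nabla\psi$ and $b$, and hence $N_1$ and $N_2$, remain bounded as $t\to T$. By (P3) the $C^1$ norm of $(\psi,b)$ remains bounded too, contradicting (P2). So $T=\infty$, and Lemma \ref{gauge} gives existence and uniqueness for (\ref{flow}).
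\end{proof}

With $L^n$ in place of $L^4$, the same proof works in any dimension $n$. It therefore also gives the theorem of \cite{Schabrun}.

\section{Convergence}

We begin with four elementary properties of the Coulomb gauge, whose use for this functional goes back to \cite{JPW}. Recall that $\Pi u=(e^{i\theta}\varphi,\alpha-d\theta)$, where $d\theta$ is the exact part of $\alpha$.

\begin{itemize}
\item[(a)] If a set is bounded in every $H^k$, so is its image under $\Pi$. For a real function $\chi$, the pairs $\Pi(e^{i\chi}\cdot u)$ and $\Pi u$ differ by a locally constant gauge transformation, so they have the same $H^k$ norms.
\item[(b)] $\|\alpha-d\theta\|_4\le c\|\alpha-d\theta\|_{H^1}\le c(\|d\alpha\|_2+\|\alpha\|_2)$, by the Sobolev inequality and the ellipticity of $d+d^*$.
\item[(c)] $\|\Pi u-\Pi u'\|\le c(1+\|\varphi\|_\infty)\|u-u'\|$, because $\|\theta-\theta'\|_{H^1}\le c\|\alpha-\alpha'\|_2$.
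\item[(d)] Each $u$ is gauge equivalent to a pair with $\|\alpha\|_2\le c(1+\|d\alpha\|_2)$. Indeed, the forms $-ig^{-1}dg$ are the closed forms with periods in $2\pi\mathbb Z$. So we can remove the exact part of $\alpha$ and move its harmonic part into a bounded fundamental domain of a lattice. The coexact part is bounded by $c\|d\alpha\|_2$.
\end{itemize}

Consider all solutions with $\SW(u(0))\le\Lambda$. Let $\mathcal B(\Lambda,R)$ be the set of their values $u(t)$ at those times $t\ge2$ for which $\|\alpha(t)\|_2\le R$.

\begin{lemma}\label{compact}
The set $\Pi\mathcal B(\Lambda,R)$ is bounded in every $H^k$. Moreover,
\begin{equation}\label{holder}
\|\Pi u-\Pi u'\|_{H^k}\le c(k,\Lambda,R)\,\|u-u'\|^{1/2}\qquad\text{for }u,u'\in\mathcal B(\Lambda,R).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{max}, every solution has $|\varphi|\le K:=(S_-+2)^{1/2}$ from time $1$ on. Take $\tau$ from Lemma \ref{key}, let $u(t)\in\mathcal B(\Lambda,R)$ be as above, and put $s=t-\tau\ge1$. Let $(\psi,b)$ solve (\ref{para}) on $[s,t]$ with initial value $\Pi u(s)$. By Lemma \ref{gauge} and uniqueness, $|\psi|\le K$ and $(\psi,b)(t)=e^{i\chi}\cdot u(t)$ for a real function $\chi$.

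Lemma \ref{en} and (b) give $\|b(s)\|_4\le c(\Lambda,R)$. By Lemma \ref{key} and (P3), $(\psi,b)(t)$ is bounded in every $H^k$ in terms of $k,\Lambda,R$. By (a), so is $\Pi u(t)$. Finally, (\ref{holder}) follows from (c) and the interpolation inequality $\|w\|_{H^k}^2\le c\|w\|\,\|w\|_{H^{2k}}$.
\end{proof}

The next lemma uses the theorem of {\L}ojasiewicz \cite{Loj}: if $f$ is real analytic near $0\in\mathbb R^m$ and $df(0)=0$, then $|f(z)-f(0)|^\kappa\le c|df(z)|$ near $0$, for some $\kappa<1$. Increasing $\kappa$, we may assume that $\kappa>\frac12$.

\begin{lemma}\label{loj}
Given $\Lambda$ and $\lambda$, there are $\delta,c>0$ and $\kappa\in(\frac12,1)$ such that every solution with $\SW(u(0))\le\Lambda$ satisfies
\[
|\SW(u(t))-\lambda|^\kappa\le c\|\partial_tu(t)\|
\]
whenever $t\ge2$ and $|\SW(u(t))-\lambda|\le\delta$.
\end{lemma}

\begin{proof}
Let $X$ be the real Hilbert space of $H^1$ pairs with $d^*\alpha=0$. Since $H^1\subset L^4$, (\ref{energy}) defines a continuous polynomial $E$ on $X$. Denote its gradient in $X$ by $E'$. At smooth points, $\|E'(u)\|_X\le c\|\operatorname{grad}\SW(u)\|$. We claim that each smooth $v\in X$ has a neighbourhood on which
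\begin{equation}\label{local}
|E(u)-E(v)|^\kappa\le c\|E'(u)\|_X
\end{equation}
for some $c$ and some $\kappa\in(\frac12,1)$.

This is clear if $E'(v)\ne0$, so let $E'(v)=0$. The Hessian of $E$ at $v$ differs from the form
\[
2\|\nabla\xi\|_2^2+4\|d\beta\|_2^2+\|(\xi,\beta)\|^2,
\]
which is coercive on $X$, by terms with smooth coefficients and at most one differentiated factor. These terms are compact by Rellich's theorem. Thus $E''(v)$ is a self-adjoint Fredholm operator. If $\pi$ is the orthogonal projection onto its finite-dimensional kernel $Z$, then $E''(v)+\pi$ is invertible. By the analytic inverse function theorem, the map $\Phi(u)=E'(u)+\pi(u-v)$ has an analytic local inverse $\Psi$ with $\Psi(0)=v$. Put $f=E\circ\Psi|_Z$.

For $u$ near $v$, let $z=\pi(u-v)$ and $w=\Psi(z)$. Then $\Phi(u)-\Phi(w)=E'(u)$, so $\|u-w\|_X\le c\|E'(u)\|_X$. As $E'$ is locally Lipschitz, its norm is at most $c\|E'(u)\|_X$ on the segment from $u$ to $w$. Therefore
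\[
|E(u)-f(z)|\le c\|E'(u)\|_X^2,\qquad|df(z)|\le c\|E'(u)\|_X.
\]
The theorem of {\L}ojasiewicz now gives $|E(u)-E(v)|\le c\|E'(u)\|_X^2+c\|E'(u)\|_X^{1/\kappa}$. Since $1/\kappa<2$, this proves (\ref{local}).

By Lemma \ref{en} and (d), there is $R=R(\Lambda)$ such that each $u(t)$ in the statement is gauge equivalent to a point of $\Pi\mathcal B(\Lambda,R)$. By Lemma \ref{compact}, the closure $\mathcal K$ of this set in $X$ is compact and consists of smooth pairs. Cover $\mathcal K\cap\{E=\lambda\}$ by finitely many open neighbourhoods of its points as in (\ref{local}), and take the largest $\kappa$ and $c$. By compactness, these neighbourhoods cover $\mathcal K\cap\{|E-\lambda|\le\delta\}$ for some $\delta\in(0,1)$. The lemma follows because $\SW$ and $\|\operatorname{grad}\SW\|$ are gauge invariant.
\end{proof}

For the continuity statement we need stability over finite times. The proof is in the spirit of Nagumo's uniqueness criterion for ordinary differential equations.

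\begin{lemma}\label{stable}
Let $u_n$ and $u$ be solutions such that $u_n(0)\to u(0)$ in $L^2$ and $\SW(u_n(0))$ is bounded. Then $u_n(T)\to u(T)$ in $L^2$ for every $T>0$.
\end{lemma}

\begin{proof}
Put $w=u_n-u=(\xi,\beta)$ and $D=\nabla_{A_n}\varphi_n-\nabla_A\varphi$. Then
\[
\nabla_{A_n}\xi+i\beta\varphi_n=D+i\beta\xi,\qquad\nabla_A\xi+i\beta\varphi=D-i\beta\xi.
\]
Subtract (\ref{variation}) at $u$ from (\ref{variation}) at $u_n$. The contributions of the convex terms $2|d\alpha|^2$ and $\frac18|\varphi|^4$ are nonnegative, so on $(0,T]$,
\begin{align*}
\frac12\frac d{dt}\|w\|^2
&\le\int_M-2|D|^2-2\re\langle D,i\beta\xi\rangle-4\re\langle\nabla_A\varphi,i\beta\xi\rangle+\tfrac12S_-|\xi|^2\\
&\le\int_M\tfrac12|\beta|^2|\xi|^2+c\|w\|^2\ \le\ \bigl(\tfrac18\|\xi\|_\infty^2+c\bigr)\|w\|^2.
\end{align*}
Here $c$ depends on $u$ and $T$, but not on $n$. Lemma \ref{max} gives $\|\xi\|_\infty\le(2/t)^{1/2}+c$, so the last coefficient is at most $\frac1{3t}+c$. By Gronwall's inequality on $[s,T]$ and Lemma \ref{en},
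\[
\|w(T)\|\le cs^{-1/3}\|w(s)\|\le cs^{-1/3}\bigl(\|w(0)\|+s^{1/2}\bigr)\qquad(0<s\le T).
\]
Let $n\to\infty$ and then $s\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $\lambda=\lim_{t\to\infty}\SW(u(t))$ and $\Lambda=\SW(u(0))+1$, and take $\delta,\kappa$ from Lemma \ref{loj}. Put $h(t)=\SW(u(t))-\lambda\ge0$ and choose $T\ge2$ with $h(T)<\delta$. For $t\ge T$, as long as $h>0$, Lemmas \ref{en} and \ref{loj} give
\[
-\frac d{dt}h^{1-\kappa}\ge\frac1c\|\partial_tu\|,\qquad\frac d{dt}h^{1-2\kappa}\ge\frac1c.
\]
If $h$ reaches zero, the solution is stationary from then on. In either case, with $\rho=(1-\kappa)/(2\kappa-1)$,
\[
\int_t^\infty\|\partial_su\|\,ds\le c\,h(t)^{1-\kappa}\le c\min\{1,(t-T)^{-\rho}\}\qquad(t>T).
\]
Together with Lemma \ref{en} on $[0,T]$, this shows that $u(t)$ is bounded in $L^2$. Hence $u(t)$ lies in a fixed $\mathcal B(\Lambda,R)$ for $t\ge2$. By (\ref{holder}), $\Pi u(t)$ is Cauchy in every $H^k$, and its smooth limit $u_\infty$ satisfies
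\begin{equation}\label{tail}
\|\Pi u(t)-u_\infty\|_{H^k}\le c_k(t-T)^{-\rho/2}\qquad(t>T).
\end{equation}
The constants $c_k$ depend only on $k,\Lambda,\lambda,T$ and a bound for $\|u(0)\|$.

The limit is critical, because $\|\operatorname{grad}\SW(\Pi u(t))\|=\|\partial_tu(t)\|$ is integrable in $t$. Since $\Pi u$ is bounded in $H^k$ on $[0,2T]$, (\ref{tail}) gives (\ref{rate}) with $\gamma=(2+\rho)/(2+2\rho)$. For uniqueness, suppose that $g_n\cdot\Pi u(t_n)$ converges smoothly to $v$ for some gauge transformations $g_n$ and times $t_n\to\infty$. Then $g_n^{-1}dg_n$ is bounded in every $C^k$, so a subsequence of $g_n$ converges smoothly to some $g$, and $v=g\cdot u_\infty$.

Finally, let $u_n$ be solutions with the same limiting energy $\lambda$, with limits $u_{n,\infty}$, and with $u_n(0)\to u(0)$ in $H^1$. As $\SW$ is continuous on $H^1$, we have $\SW(u_n(0))\le\Lambda$ for large $n$. By Lemma \ref{stable} and (\ref{holder}), $\Pi u_n(t)\to\Pi u(t)$ smoothly for each fixed $t\ge2$. In particular $\SW(u_n(T))<\lambda+\delta$ for large $n$, so (\ref{tail}) holds for these $u_n$ with constants independent of $n$. Consequently
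\[
\limsup_{n\to\infty}\|u_{n,\infty}-u_\infty\|_{H^k}\le2c_k(t-T)^{-\rho/2}
\]
for every $t>T$. Letting $t\to\infty$ completes the proof.
\end{proof}

\section{Perturbed Functional}

Let $V$ be a smooth Hermitian endomorphism of $\mathcal S^+$ and let $\nu$ be a smooth imaginary 2-form. Add $-V\varphi$ to the right-hand side of (\ref{flow1}), and $d^*\nu$ to that of (\ref{flow2}). This includes the perturbed flow of \cite[Section 6]{HS}, in which $V$ is Clifford multiplication by $\frac12\mu$ for an imaginary self-dual form $\mu$, and $\nu=\mu$.

By Hodge theory we may choose $A_*$ with $d^*F_{A_*}=d^*\nu$. The perturbed flow is then exactly (\ref{flow}) with $S+4V$ in place of $S$. It is the gradient flow of (\ref{energy}) with $\langle(S+4V)\varphi,\varphi\rangle$ in place of $S|\varphi|^2$. Our arguments use only that $S$ is a smooth Hermitian endomorphism bounded below by a constant $-S_-$. Hence Theorems \ref{T1} and \ref{T2} hold for the perturbed flow and this functional.

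\end{document}
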